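\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[left=30mm,right=30mm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{cvn}[equation]{Convention}
\newtheorem{remark}[equation]{Remark}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand{\mb}{\partial_*}
\newcommand{\nn}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Rays}{\mathcal R}
\newcommand{\pgot}{\mathfrak p}

\title{The Morse local-to-global property via detours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dru\c{t}u, Spriano and Zbinden proved that a cobounded geodesic space with a bounded quasi-geodesic combing and $\sigma$--compact Morse boundary has the Morse local-to-global property. We give a short, elementary proof that does not use the combing. For Cayley graphs, Abbott and Zbinden had already removed that hypothesis by a longer argument. Our proof consists of one concatenation of segments and one induction on the length of a path.
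\end{abstract}

\maketitle

\section{Introduction}

A quasi-geodesic is \emph{Morse} when other quasi-geodesics joining its points are forced to stay near it, as they would be in a hyperbolic space. The \emph{Morse local-to-global (MLTG) property} of Russell, Spriano and Tran \cite{RST} asks that being a Morse quasi-geodesic can be certified on subpaths of bounded length. It allows one to build new Morse quasi-geodesics from old ones, and it has many algebraic and algorithmic consequences, surveyed in \cite[Appendix~A]{DSZ}.

The property is also visible at infinity: the Morse boundary \cite{Cordes} of an MLTG group is $\sigma$--compact \cite{HSZ}. The main theorem of Dru\c{t}u, Spriano and Zbinden \cite[Theorem~1.1]{DSZ} is a converse for cobounded spaces with a bounded quasi-geodesic combing. The purpose of this note is to give a simple proof of that theorem.

\subsection{Main results}

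We prove the following statement, in which no combing appears.

\begin{theorem}\label{thm:main}
Let $X$ be a geodesic metric space whose isometry group acts coboundedly. If the Morse boundary $\mb X$ is $\sigma$--compact, then $X$ has the MLTG property.
\end{theorem}

This contains \cite[Theorem~1.1]{DSZ}, as well as \cite[Theorem~1.5]{DSZ}, where a weak MLTG property is assumed in place of the combing. We do not assume that $X$ is proper.

The proof follows a single quantity. For a path $\pgot$, let $\rho_\pgot(c)$ be the supremum of the radii $r$ such that some ball of radius $r$ centred on $\pgot$ can be bypassed by a path of length at most $cr$ (Definition~\ref{def:detour}). A quasi-geodesic is Morse exactly when this function takes finite values. We say that $X$ has a \emph{universal detour bound} if there is one function $\Psi$ that eventually dominates $\sup_{\gamma\in\F}\rho_\gamma$ for every uniformly Morse family $\F$ of quasi-geodesics. Theorem~\ref{thm:main} follows at once from the next two results.

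\begin{theorem}\label{thm:global}
A geodesic metric space with a universal detour bound has the MLTG property.
\end{theorem}

The idea is as follows. Lengthening a path by one unit makes its detour function slightly worse. For large $c$ the universal bound repairs the loss, and for the remaining $c$ the local hypothesis does. So the loss never accumulates.

\begin{theorem}\label{thm:bound}
A geodesic metric space with cobounded isometry group and $\sigma$--compact Morse boundary has a universal detour bound.
\end{theorem}

Here we string together segments with large detours into one Morse ray. A detour around the midpoint of a segment gives a detour for \emph{each} of its two halves. At every step we are therefore free to keep a half that does not backtrack along the previous piece.

\subsection{Earlier work}

The proof in \cite{DSZ} has three parts. The combing is used to globalize quasi-geodesics, and then, through an analysis of the points where combing lines leave a given path, to obtain the weak MLTG property. Finally, $\sigma$--compactness upgrades the weak property. We bypass the first two parts \cite[Theorems~1.2 and~1.3]{DSZ}, which hold without $\sigma$--compactness, and we do not reprove them. Under stronger assumptions on the combing, the same authors later obtained the MLTG property with no hypothesis on the boundary \cite{DSZ2}.

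The closest work is that of Abbott and Zbinden \cite[Theorem~1.1]{AZ}, who proved Theorem~\ref{thm:main} for finitely generated groups. They use four implications: from $\sigma$--compactness to strong $\sigma$--compactness, then to the failure of a ``general IPSC'' condition, then to the MLTG property for geodesics, and then to the MLTG property. Their main tool is an intersection function modelled on small cancellation theory, which is tied to the Morse property through \cite[Theorem~1.4]{ACGH}. A universal detour bound is a variant of strong $\sigma$--compactness, a notion from \cite{HSZ}. Thus Theorem~\ref{thm:bound} corresponds to their first implication, and the induction proving Theorem~\ref{thm:global} replaces the other three. This is possible because $\rho_\pgot$ makes sense for arbitrary paths, and controls their quasi-geodesic constants together with their Morse gauge.

Several ingredients are borrowed. Contradicting $\sigma$--compactness by assembling bad segments into a Morse ray is the strategy of \cite{Zbinden}, \cite[Section~5]{DSZ} and \cite{AZ}. Lengthening a path step by step while improving a bound is in the spirit of \cite[Lemma~3.1]{DSZ}. Descriptions of the Morse property by divergence or recurrence are well known \cite{DMS,CS,ACGH,ADT}; we give a direct proof of the one we need. Apart from the construction of the Morse boundary and the slimness of Morse triangles, recalled in Section~\ref{sec:exhaustion}, the argument is self-contained.

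\section{Preliminaries}

\begin{cvn}\label{cvn}
Throughout, $X$ is a geodesic metric space. A \emph{path} is a $1$--Lipschitz map $\pgot$ from a closed interval to $X$. Its \emph{length} $\abs{\pgot}$ is the length of that interval, and $\pgot$ is \emph{finite} if $\abs\pgot<\infty$. For $K\geq1$, a \emph{$K$--quasi-geodesic} is a path such that
\[
\abs{s-t}\leq K\,d(\pgot(s),\pgot(t))+K\qquad\text{for all }s,t.
\]
We write $[x,y]$ for a unit speed geodesic, $\ast$ for concatenation and $\nn_D$ for closed $D$--neighbourhoods.
\end{cvn}

\subsection{Quasi-geodesics}

The two lemmas below are folklore.

\begin{lemma}[Reversing an inclusion]\label{lem:reverse}
Let $\alpha$ be a finite path and $\beta$ a $K$--quasi-geodesic with the same endpoints. If $\alpha\subseteq\nn_D(\beta)$, then $\beta\subseteq\nn_{(2K+1)D+K}(\alpha)$.
\end{lemma}

\begin{proof}
Cut $\beta$ at a time $t$. The closed $D$--neighbourhoods of the two parts cover the connected set $\alpha$, and both meet it. Hence some point of $\alpha$ is within $D$ of both $\beta(t_1)$ and $\beta(t_2)$, for some $t_1\leq t\leq t_2$. Then $t_2-t_1\leq 2KD+K$, and the claim follows.
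\end{proof}

\begin{lemma}[Closest points]\label{lem:closest}
Let $\gamma$ be a $K$--quasi-geodesic and let $z$ be a point of $\gamma$ closest to $y\in X$. The path that follows $[y,z]$ and then $\gamma$, in either direction, is a $3K$--quasi-geodesic.
\end{lemma}

\begin{proof}
For $a\in[y,z]$ and $b\in\gamma$ we have $d(a,z)\leq d(a,b)$, and so $d(z,b)\leq2d(a,b)$. The subpath from $a$ to $b$ therefore has length at most $(2K+1)d(a,b)+K$.
\end{proof}

\subsection{The Morse and MLTG properties}

A \emph{Morse gauge} is a function $M\colon[1,\infty)\to[0,\infty)$. A quasi-geodesic $\gamma$ is \emph{$M$--Morse} if, for all $s\le t$ and $Q\geq 1$, every $Q$--quasi-geodesic from $\gamma(s)$ to $\gamma(t)$ lies in $\nn_{M(Q)}(\gamma|_{[s,t]})$. A family of paths is \emph{uniformly Morse} if there are $K$ and $M$ such that all its members are $M$--Morse $K$--quasi-geodesics. A path has a property \emph{$L$--locally} if all its subpaths of length at most $L$ have it.

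\begin{definition}[MLTG property \cite{RST}]\label{def:MLTG}
The space $X$ has the \emph{MLTG property} if for all $K$ and $M$ there is $L$ such that the paths that are $L$--locally $M$--Morse $K$--quasi-geodesics form a uniformly Morse family.
\end{definition}

It is enough to consider finite paths, since the conclusion can be checked on finite subpaths.

\begin{remark}
Convention~\ref{cvn} loses no generality. Given a local or global $(\lambda,\kappa)$--quasi-geodesic in the usual sense, join its values at unit time steps by geodesics and slow it down by the factor $\lambda+\kappa$; compare \cite[Lemma~III.H.1.11]{BH}. The result is a path. Up to a linear change of parameter it is a bounded perturbation of the original map, so scales, quasi-geodesic constants and Morse gauges change in a controlled way in both directions. Applying this also to the quasi-geodesics that test the Morse property shows that Definition~\ref{def:MLTG} is equivalent to the one in \cite{RST,DSZ}.
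\end{remark}

\subsection{Morse property via detours}

\begin{definition}[Detour]\label{def:detour}
Let $\pgot$ be any path, $c\geq1$ and $r>0$. A \emph{$c$--detour of radius $r$} for $\pgot$ \emph{at time $s$} is a path $\sigma$ from $\pgot(s_1)$ to $\pgot(s_2)$, for some $s_1\leq s\leq s_2$, such that
\[
\abs\sigma\leq cr\qquad\text{and}\qquad d(\pgot(s),\sigma)\geq r.
\]
Let $\rho_\pgot(c)\in[1,\infty]$ be the supremum of $1$ and the radii of all $c$--detours for $\pgot$. For a family $\F$, let $\rho_\F(c)$ be the supremum of $1$ and all $\rho_\pgot(c)$ with $\pgot\in\F$.
\end{definition}

Since $\pgot$ is $1$--Lipschitz, we always have $[s-r,s+r]\subseteq[s_1,s_2]$. The function $\rho_\pgot$ is non-decreasing. It is unchanged if we reverse $\pgot$ or translate it by an isometry, and it does not increase if we pass to a subpath.

\begin{lemma}[Appending a short path]\label{lem:append}
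Let $\pgot'$ be obtained from $\pgot$ by appending a path of length at most $1$. Then $\rho_{\pgot'}(c)\leq\rho_\pgot(3c)+1$. If $\pgot$ is a $K$--quasi-geodesic, then $\pgot'$ is a $3K$--quasi-geodesic.
\end{lemma}

\begin{proof}
Let $\sigma$ be a $c$--detour for $\pgot'$ of radius $r$; we may assume $r>2$. The times $s_1$ and $s$ lie in the domain of $\pgot$. If $s_2$ does not, prolong $\sigma$ backwards along $\pgot'$ to the endpoint of $\pgot$. As $cr+1\leq3c(r-1)$, we get a $3c$--detour for $\pgot$ of radius $r-1$. The second assertion follows from the triangle inequality.
\end{proof}

The next proof is the farthest point argument from the classical Morse lemma \cite[Theorem~III.H.1.7]{BH}. Note that $\pgot$ need not be a quasi-geodesic.

\begin{lemma}[Small detours imply fellow travelling]\label{lem:farthest}
Let $\pgot$ be a finite path and $\eta$ a $Q$--quasi-geodesic with the same endpoints. Then $\pgot\subseteq\nn_D(\eta)$ for $D=\rho_\pgot(9Q)$.
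\end{lemma}

\begin{proof}
Let $\pgot(s)$ be a point of $\pgot$ farthest from $\eta$, at distance $r$; we may assume $r>1$. Choose $s_1\leq s$ with $d(\pgot(s_1),\pgot(s))=2r$ if there is such a time, and otherwise let $s_1$ be the initial time of $\pgot$. Choose $s_2\geq s$ in the same way, and let $y_i$ be a point of $\eta$ closest to $\pgot(s_i)$.

Each geodesic $[\pgot(s_i),y_i]$ has length at most $r$ and stays at distance at least $r$ from $\pgot(s)$. (When $s_i$ is an endpoint of the domain, this geodesic is a point of $\eta$.) Moreover $d(y_1,y_2)\leq6r$. Going from $\pgot(s_1)$ to $y_1$, along $\eta$ to $y_2$, and on to $\pgot(s_2)$ gives a path of length at most $2r+6Qr+Q\leq9Qr$. It is a $9Q$--detour of radius $r$.
\end{proof}

\begin{proposition}[Detours detect the Morse property]\label{prop:morse}
A family $\F$ of $K$--quasi-geodesics is uniformly Morse if and only if $\rho_\F(c)<\infty$ for every $c$.
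\end{proposition}

\begin{proof}
If $\rho_\F$ is finite, Lemmas~\ref{lem:farthest} and~\ref{lem:reverse} show that $Q\mapsto(2Q+1)\rho_\F(9Q)+Q$ is a Morse gauge for every member of $\F$.

Conversely, let $\gamma$ be an $M$--Morse $K$--quasi-geodesic with a $c$--detour $\sigma$ of radius $r>1$ at time $s$. Let $B$ be the open ball of radius $r$ about $\gamma(s)$. Define the \emph{cost} of a path to be its length plus $c$ times the time it spends in $B$. Among the paths from $\gamma(s_1)$ to $\gamma(s_2)$, choose a path $\eta$ whose cost is within $1$ of the infimum.

A geodesic $[x,y]$ costs at most $(c+1)d(x,y)$. Hence a subpath of $\eta$ from $x$ to $y$ has cost, and therefore length, at most $(c+1)d(x,y)+1$. So $\eta$ is a $(c+1)$--quasi-geodesic. Comparison with $\sigma$ shows that $\eta$ costs at most $cr+1$. If $\eta$ came within $r/2$ of $\gamma(s)$, it would spend time at least $r$ in $B$ and cost at least $cr+r$, which is too much. Thus $d(\gamma(s),\eta)\geq r/2$. On the other hand $\eta\subseteq\nn_{M(c+1)}(\gamma|_{[s_1,s_2]})$, so Lemma~\ref{lem:reverse} gives $r/2\leq(2K+1)M(c+1)+K$.
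\end{proof}

\begin{definition}[Universal detour bound]\label{def:universal}
A \emph{universal detour bound} for $X$ is a function $\Psi\colon[1,\infty)\to[1,\infty)$ such that for every uniformly Morse family $\F$ there is $c_0=c_0(\F)\geq1$ with $\rho_\F(c)\leq\Psi(c)$ for all $c\geq c_0$.
\end{definition}

\section{Globalization of Morse quasi-geodesics}

In this section we prove Theorem~\ref{thm:global}. We first check that a local quasi-geodesic with small detours is a global one; compare \cite[Lemma~2.14]{RST}.

\begin{lemma}\label{lem:qg}
Let $K,D\geq1$ and $\ell=K(2D+2)$. If a path $\pgot$ is $\ell$--locally a $K$--quasi-geodesic and $\rho_\pgot(9)\leq D$, then $\pgot$ is an $\ell$--quasi-geodesic.
\end{lemma}

\begin{proof}
Suppose $s\leq t-\ell$. By Lemma~\ref{lem:farthest}, the point $\pgot(t-\ell)$ is within $D$ of $[\pgot(s),\pgot(t)]$. Also $d(\pgot(t-\ell),\pgot(t))\geq\ell/K-1=2D+1$. Therefore
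\[
d(\pgot(s),\pgot(t))\geq d(\pgot(s),\pgot(t-\ell))+d(\pgot(t-\ell),\pgot(t))-2D\geq d(\pgot(s),\pgot(t-\ell))+1.
\]
Iterating, $d(\pgot(s),\pgot(t))\geq\lfloor(t-s)/\ell\rfloor$ for all $s\leq t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
\textbf{Setup.} Let $\Psi$ be a universal detour bound. Fix $K$ and $M$, and let $\F_0$ be the family of all $M$--Morse $K$--quasi-geodesics. Put
\[
\psi=\max\{\Psi,\rho_{\F_0}\},\qquad\psi'(c)=\psi(3c)+1,\qquad\ell=K(2\psi'(9)+2).
\]
These are finite by Proposition~\ref{prop:morse}. Let $\F$ be the family of all paths $\pgot$ that are $\ell$--locally $K$--quasi-geodesics and satisfy $\rho_\pgot\leq\psi'$. By Lemma~\ref{lem:qg} and Proposition~\ref{prop:morse}, $\F$ is a uniformly Morse family of $\ell$--quasi-geodesics. Let $c_0=c_0(\F)$ be as in Definition~\ref{def:universal}, and set
\[
L=\ell\,c_0\,\rho_\F(c_0)+\ell.
\]

\textbf{The induction.} Let $\pgot$ be a finite path whose subpaths of length at most $L$ lie in $\F_0$. We show by induction on $\lceil\abs\pgot\rceil$ that $\pgot\in\F$ and $\rho_\pgot\leq\psi$. Since $\F$ is uniformly Morse, this proves the theorem.

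If $\abs\pgot\leq1$, then $\pgot\in\F_0$, so $\rho_\pgot(c)\leq\rho_\pgot(3c)\leq\psi(3c)$ and both assertions hold. Otherwise, apply the induction hypothesis to $\pgot$ with its last unit of length removed. Lemma~\ref{lem:append} gives $\rho_\pgot\leq\psi'$, so $\pgot\in\F$. It remains to recover the bound $\psi$.

For $c\geq c_0$ we have $\rho_\pgot(c)\leq\rho_\F(c)\leq\Psi(c)\leq\psi(c)$.

For $c<c_0$, a $c$--detour for $\pgot$ has radius at most $\rho_\F(c_0)$, and hence length at most $c_0\rho_\F(c_0)$. As $\pgot$ is an $\ell$--quasi-geodesic, the endpoints of the detour satisfy $s_2-s_1\leq L$. So it is a detour for $\pgot|_{[s_1,s_2]}\in\F_0$, and $\rho_\pgot(c)\leq\rho_{\F_0}(c)\leq\psi(c)$.
\end{proof}

\section{Detours and sigma-compactness of the Morse boundary}

This section is devoted to Theorem~\ref{thm:bound}. We first turn $\sigma$--compactness into a statement about rays. We then prove two short lemmas on cutting and joining quasi-geodesics, and use them to build a ray.

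\subsection{Exhaustions}\label{sec:exhaustion}

As $X$ need not be proper, we use the description of the Morse boundary due to Cordes and Hume \cite[Theorem~A and Section~3.1]{CH}. Fix $e\in X$, and let $X^{(N)}$ be the set of points joined to $e$ by an $N$--Morse geodesic. A geodesic triangle with two $N$--Morse sides is $\delta(N)$--slim, and $X^{(N)}$ is hyperbolic. Its sequential Gromov boundary $\partial^NX$, called a \emph{stratum}, is metrizable and embeds in $\partial^{N'}X$ for $N\leq N'$. The Morse boundary $\mb X$ is the direct limit of the strata, so a subset is closed if and only if it meets every stratum in a closed set. For proper $X$ this is the boundary of \cite{Cordes}.

The next lemma is our only use of the boundary. For proper spaces it is a standard reformulation of $\sigma$--compactness (see \cite[Lemma~4.1]{CD} and \cite[Lemma~2.7]{HSZ}), and it is also the starting point in \cite{DSZ} and \cite{AZ}. We include the routine proof to cover the general case.

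\begin{lemma}[Exhaustion]\label{lem:exhaustion}
If $\mb X$ is $\sigma$--compact, then the set of Morse quasi-geodesic rays starting at $e$ is a countable union of uniformly Morse families $\Rays_1,\Rays_2,\dots$.
\end{lemma}

\begin{proof}
We begin with a familiar fact.
\begin{itemize}
\item[$(\ast)$] If $\gamma$ and $\eta$ are finite $K$--quasi-geodesics with the same endpoints and $\gamma$ is $M$--Morse, then they are at Hausdorff distance at most $D$ and $\eta$ is $M'$--Morse, where $D$ and $M'$ depend only on $K$ and $M$.
\end{itemize}
The distance bound is Lemma~\ref{lem:reverse}. Given a $Q$--quasi-geodesic from $\eta(s)$ to $\eta(t)$, prolong both it and $\eta|_{[s,t]}$ by geodesics of length at most $D$, so that they join the same two points of $\gamma$. By Lemma~\ref{lem:reverse}, both are at Hausdorff distance bounded in terms of $K,M,Q$ from the same subpath of $\gamma$. This proves $(\ast)$.

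Let $\zeta$ be a Morse $K$--quasi-geodesic ray from $e$. By $(\ast)$, the geodesics $[e,\zeta(i)]$ are uniformly Morse and uniformly Hausdorff close to $\zeta|_{[0,i]}$. So the sequence $\zeta(i)$ defines a point $\zeta(\infty)\in\mb X$.

Suppose that $\zeta(\infty)\in\partial^NX$, say $\zeta(\infty)=\lim y_j$ with $y_j\in X^{(N)}$. The triangles with vertices $e,\zeta(i),y_j$ are uniformly slim, and the Gromov products $(\zeta(i)\cdot y_j)_e$ tend to infinity. Hence there is $B$ such that each $\zeta(t)$ is within $B$ of a point $y$ on one of the $N$--Morse geodesics $[e,y_j]$. Let $\zeta(t')$ be a point of $\zeta$ closest to $y$. By Lemma~\ref{lem:closest} and $(\ast)$, the path $\zeta|_{[0,t']}\ast[\zeta(t'),y]$ has a Morse gauge depending only on $K$ and $N$. Since $t'\to\infty$ as $t\to\infty$, so does $\zeta$.

Now let $C\subseteq\mb X$ be compact and $K\geq1$ an integer. It suffices to show that the Morse $K$--quasi-geodesic rays from $e$ ending in $C$ are uniformly Morse. If they are not, Proposition~\ref{prop:morse} gives $c$ and such rays $\zeta_i$ with $\rho_{\zeta_i}(c)\to\infty$. By the previous paragraph, each stratum contains $\zeta_i(\infty)$ for only finitely many $i$. The set of these endpoints is thus infinite, and all its subsets are closed. This contradicts the compactness of $C$.
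\end{proof}

\subsection{Cutting and joining quasi-geodesics}

\begin{lemma}[Subpaths inherit detours]\label{lem:restrict}
Let $\gamma$ be a $K$--quasi-geodesic with a $c$--detour of radius $r$ at time $s$, and let $J\subseteq[s-r,s+r]$ be a closed interval of length at least $r/2$. Then $r\leq A\,\rho_{\gamma|_J}(Ac)$, where $A=24K^2$.
\end{lemma}

\begin{proof}
We may assume that $r\geq8K$ and $\abs J=r/2$. Let $t$ be the midpoint of $J$. The detour stays at distance at least $r/4$ from $\gamma(t)$, because $\abs{t-s}\leq3r/4$. Prolong it along $\gamma$ at both ends, until it joins the endpoints of $\gamma|_J$. The added points are at distance at least $r/(4K)-1\geq r/(8K)$ from $\gamma(t)$. The new length is at most $cr+(s_2-s_1)\leq cr+Kcr+K\leq3Kcr$. So we have an $Ac$--detour for $\gamma|_J$ of radius $r/(8K)$.
\end{proof}

\begin{lemma}[One half does not backtrack]\label{lem:junction}
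Let $\alpha\colon[-a,0]\to X$ and $\gamma\colon[-r,r]\to X$ be $K$--quasi-geodesics with $\alpha(0)=\gamma(0)$ and $\rho_\alpha(27K)\leq D$. After possibly reversing $\gamma$, the path $\alpha\ast\gamma|_{[0,r]}$ is a $4K^2(D+1)$--quasi-geodesic.
\end{lemma}

\begin{proof}
Let $\gamma(t_0)$ be a point of $\gamma$ closest to $\alpha(-a)$, and orient $\gamma$ so that $t_0\leq0$. By Lemma~\ref{lem:closest}, $\eta=[\alpha(-a),\gamma(t_0)]\ast\gamma|_{[t_0,r]}$ is a $3K$--quasi-geodesic. Parametrize it so that it agrees with $\gamma$ on $[t_0,r]$.

Take $u\in[0,a]$ and $v\in[0,r]$, and write $h=d(\alpha(-u),\gamma(v))$. The part of $\eta$ before time $0$ has the same endpoints as $\alpha$. So, by Lemma~\ref{lem:farthest}, $\alpha(-u)$ is within $D$ of $\eta(-u')$ for some $u'\geq0$. The quasi-geodesic inequalities for $\alpha$ and $\eta$ give
\[
u\leq K(u'+D+1)\qquad\text{and}\qquad u'+v\leq3K(h+D+1).
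\]
Hence $u+v\leq K(u'+v)+K(D+1)\leq4K^2(D+1)(h+1)$.
\end{proof}

\subsection{The universal detour bound}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
\textbf{Setup.} After rescaling the metric, which affects neither the hypotheses nor the conclusion, any point of $X$ can be moved by an isometry to within distance $1$ of any other. With $\Rays_m$ as in Lemma~\ref{lem:exhaustion}, define
\[
\Psi(c)=c\cdot\max_{1\leq m\leq c}\rho_{\Rays_m}(c^2).
\]
This is finite by Proposition~\ref{prop:morse}. Suppose that $\Psi$ is not a universal detour bound. Then there are a uniformly Morse family $\F$ of $K$--quasi-geodesics, numbers $c_n\to\infty$ and paths $\gamma_n\in\F$ $(n\geq1)$ such that $\gamma_n$ has a $c_n$--detour of radius
\[
r_n>\Psi(c_n)\geq c_n.
\]
Parametrize $\gamma_n$ so that this detour is at time $0$. We call the paths $t\mapsto\gamma_n(t)$ and $t\mapsto\gamma_n(-t)$, for $t\in[0,r_n]$, the two \emph{halves} of $\gamma_n$.

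Put $\rho'(c)=\rho_\F(3c)+1$. Let $K_1$ be the quasi-geodesic constant that Lemma~\ref{lem:junction} provides for $3K$--quasi-geodesics and $D=\rho'(81K)$, and let $K_2=3K_1$. Set $r_0=0$, and pass to a subsequence so that
\begin{equation}\label{eq:growth}
r_n\geq4K_2\sum_{k<n}(r_k+1)\qquad\text{for all }n\geq1.
\end{equation}

\textbf{Defining the ray.} Let $\beta_0$ be the constant path at $e$. Given $\beta_n$, translate $\gamma_{n+1}$ so that $\gamma_{n+1}(0)$ is within $1$ of the terminal point of $\beta_n$. Let $\alpha_n$ be $\beta_n$ followed by a geodesic to $\gamma_{n+1}(0)$. By Lemma~\ref{lem:append}, $\alpha_n$ is a $3K$--quasi-geodesic with $\rho_{\alpha_n}\leq\rho'$. Using Lemma~\ref{lem:junction}, choose a half $\beta_{n+1}$ of $\gamma_{n+1}$ such that $\alpha_n\ast\beta_{n+1}$ is a $K_1$--quasi-geodesic. Define
\[
\zeta=\alpha_0\ast\alpha_1\ast\alpha_2\ast\cdots,
\]
and let $[T_n,T_{n+1}]$ be the domain of $\alpha_n$ in $\zeta$, with $T_0=0$. Each $\alpha_n\ast\alpha_{n+1}$ is a $K_2$--quasi-geodesic by Lemma~\ref{lem:append}, and $T_{n+1}\geq4K_2T_n$ by \eqref{eq:growth}.

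\begin{claim}\label{claim:qg}
The ray $\zeta$ is a $2K_2$--quasi-geodesic.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim:qg}.} Let $s\leq t$ with $t\in[T_n,T_{n+1}]$. If $n=0$ or $s\geq T_{n-1}$, both times lie in two consecutive pieces and we are done. Otherwise, since $T_{n-1}\leq t/(4K_2)$,
\[
d(\zeta(s),\zeta(t))\geq d(\zeta(T_{n-1}),\zeta(t))-T_{n-1}\geq\frac{t-T_{n-1}}{K_2}-1-T_{n-1}\geq\frac{t}{2K_2}-1.\tag*{$\blacksquare$}
\]

Let $A$ be the constant of Lemma~\ref{lem:restrict} for $2K_2$--quasi-geodesics. It applies to $\zeta$ and to every $\gamma_n$.

\begin{claim}\label{claim:morse}
The ray $\zeta$ is Morse.
\end{claim}

\noindent\textit{Proof of Claim~\ref{claim:morse}.} Consider a $c$--detour for $\zeta$ of radius $r$ at time $s$. Then $s\geq r$, so $[s,s+r]\subseteq[s,2s]$ contains at most one of the times $T_n$. Hence $[s,s+r]$ has a subinterval of length $r/2$ in the domain of a single $\alpha_n$. Lemma~\ref{lem:restrict} gives $r\leq A\rho'(Ac)$, and Proposition~\ref{prop:morse} applies.\hfill$\blacksquare$

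\medskip
\textbf{The contradiction.} By the two claims, $\zeta\in\Rays_m$ for some $m$. Choose $n$ with $c_n\geq\max\{m,A\}$. Whichever half of $\gamma_n$ was chosen as $\beta_n$, Lemma~\ref{lem:restrict} applies to it, and it is a subpath of $\zeta$. Therefore
\[
r_n\leq A\,\rho_{\beta_n}(Ac_n)\leq A\,\rho_\zeta(Ac_n)\leq c_n\,\rho_{\Rays_m}(c_n^2)\leq\Psi(c_n)<r_n,
\]
which is absurd.
\end{proof}

Together with Theorem~\ref{thm:global}, this proves Theorem~\ref{thm:main}.

\end{document}
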